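# The blocks of the Brauer algebra from Weyl's dimension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cox–De Visscher–Martin classification of the blocks of the complex Brauer algebra $B_n(\delta)$, for all $n$ and all $\delta$, including $\delta=0$. The hard direction was proved by constructing homomorphisms between cell modules. We replace that construction by one trace identity. It shows that a pole in a ratio of two Weyl dimension polynomials forces a composition factor, and the poles can be read off a Vandermonde determinant.

## 1. The theorem and its history

Fix $n\ge0$ and $\delta\in\mathbb C$. Let $\Lambda_n$ be the set of partitions of $n,n-2,n-4,\dots$. The simple $B_n(\delta)$-modules $L_n(\lambda)$ are indexed by $\Lambda_n$, except that $\emptyset$ is omitted when $\delta=0$ and $n>0$. These indices are called *weights*.

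The box in row $a$ and column $i$ of a Young diagram has *charge* $\delta-1+2(i-a)$. Partitions $\lambda,\mu$ are *balanced* if each of the skew shapes $\lambda/(\lambda\cap\mu)$ and $\mu/(\lambda\cap\mu)$ satisfies two conditions:

- **(B1)** Its boxes can be grouped into pairs whose charges sum to zero.
- **(B2)** If its boxes of charge $\pm1$ form a union of vertical dominoes, then the number of these dominoes is even.

Fix an integer $m>n+|\delta|$. For a partition $\lambda$ with at most $m$ columns, of lengths $\lambda'_1,\dots,\lambda'_m\ge 0$, define $x(\lambda)\in\mathbb C^m$ by
$$x_i(\lambda)=\tfrac{\delta}{2}+i-1-\lambda'_i .$$
Each difference $x_{i+1}-x_i$ is a positive integer. Let $W$ be the group of signed permutations of the $m$ coordinates with an even number of sign changes. Write $\lambda\sim\mu$ if $x(\mu)\in Wx(\lambda)$.

**Theorem** (Cox–De Visscher–Martin). *For weights $\lambda,\mu$ of $B_n(\delta)$, the following are equivalent:*

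- *(a) $L_n(\lambda)$ and $L_n(\mu)$ lie in the same block;*
- *(b) $\lambda\sim\mu$;*
- *(c) $\lambda$ and $\mu$ are balanced.*

*Each block has a unique minimal weight, which is contained in all its other weights.*

### Earlier work

Wenzl [We] proved that $B_n(\delta)$ is semisimple for $\delta\notin\mathbb Z$. The equivalence of (a) and (c), with the statement on minimal weights, is the main theorem of [CDM1] (Corollary 6.7). The form (b) was deduced from it in [CDM2].

The simplest complete proof I know is the original one. Its hard direction, (c)⇒(a), has four ingredients:

- the two-box homomorphism theorem of Doran, Wales and Hanlon [DWH];
- an analysis of induced cell modules;
- an iterative construction of "maximal balanced subpartitions";
- a case analysis showing that this construction is compatible with removing boxes.

Later work goes further with more machinery. It includes the decomposition numbers [Mar, CD], the connection with parabolic category $\mathcal O$ [ES], recursions for Gram determinants [RS], and the blocks of the Brauer category [GRS].

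The work closest in method is that of Wenzl [We] and Goodman and Wenzl [GW]. They use zeros of dimension polynomials to decide whether the whole algebra is semisimple.

### What is new

The new contribution is the proof of the hard direction in Sections 4 and 5. It uses none of the four ingredients above, constructs no homomorphism between cell modules, and computes no Gram determinant. The argument is the same for odd, even and zero $\delta$. It also characterises the minimal partitions by their dimension polynomials (Corollary 5).

The other direction, in Section 3, follows the plan of [CDM1, §4], shortened by using a reflection. Section 6 reproves the equivalence (b)⇔(c) of [CDM2]. Partial traces and ratios of dimensions are standard tools in the semisimple theory [We, Na], and deformation of the parameter was used to study blocks in [CO].

The proof assumes only general facts about cellular algebras, symmetric groups, and $O(N)$ for large $N$. These are stated in Section 2. The separate results of [CDM1] on explicit homomorphisms and submodule lattices are neither used nor reproved.

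## 2. Standard tools

### Cell modules

An $(r,s)$-diagram is a perfect matching of $r$ upper and $s$ lower vertices. Diagrams are composed by stacking, and each closed loop is replaced by a factor $\delta$. The $(r,r)$-diagrams form a basis of $B_r=B_r(\delta)$.

For $\mu\in\Lambda_r$ with $|\mu|=s$, the *cell module* is
$$\Delta_r(\mu)=D_{r,s}\otimes_{\mathbb CS_s}S^\mu .$$
Here $S^\mu$ is the Specht module, and $D_{r,s}$ is the span of the $(r,s)$-diagrams modulo those that join two lower vertices. In particular $\Delta_s(\mu)=S^\mu$, on which all diagrams other than permutations act as zero.

These definitions also work over $\mathbb C[t]$, with an indeterminate $t$ in place of $\delta$. We call that algebra $B_r[t]$. Its cell modules are free over $\mathbb C[t]$.

We use the following consequences of cellularity ([GL, §§3–4], [Mat, Corollary 2.22]). For a weight $\lambda$, the module $L_n(\lambda)$ is the head of $\Delta_n(\lambda)$. Every cell module lies in one block. The division of the cell modules into blocks is generated by the relation of having a common composition factor.

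**Notation.** Write $\lambda\to\mu$ if $\mu\in\Lambda_{|\lambda|}$ and $S^\lambda$ is a composition factor of the $B_{|\lambda|}(\delta)$-module $\Delta_{|\lambda|}(\mu)$.

**(F1)** *For a weight $\lambda$ and $\mu\in\Lambda_n$, the module $L_n(\lambda)$ is a composition factor of $\Delta_n(\mu)$ if and only if $\lambda\to\mu$.*

This is the usual idempotent truncation. Put $r=|\lambda|$. Choose an $(n,r)$-diagram $\alpha$ and a multiple $\beta$ of an $(r,n)$-diagram with $\beta\alpha=1$. For $r>0$, let one strand zigzag through the extra vertices. For $r=0<n$, divide by a power of $\delta$, which is nonzero in this case.

Then $e=\alpha\beta$ is idempotent. Composition with $\alpha$ and $\beta$ identifies $eB_ne$ with $B_r$. It identifies $e\Delta_n(\mu)$ with $\Delta_r(\mu)$ if $|\mu|\le r$, while $e\Delta_n(\mu)=0$ if $|\mu|>r$. Since $e\Delta_n(\lambda)=\alpha\otimes S^\lambda$ generates $\Delta_n(\lambda)$, we get $eL_n(\lambda)\cong S^\lambda$. Finally, $[M:L]=[eM:eL]$ for any simple $L$ with $eL\neq0$ [Gr, §6].

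### Symmetric groups

**(F2)** *If $\lambda\to\mu$, then $\mu\subseteq\lambda$. If moreover $\lambda$ is a rectangle $(k^h)$, then $k-\mu_a$ is even for $1\le a\le h$.*

Put $r=|\lambda|$ and $s=|\mu|$. By its definition, $\Delta_r(\mu)$ is induced as an $S_r$-module from the $S_s\times S_{r-s}$-module $S^\mu\otimes P$, where $P$ is the permutation module on perfect matchings of $r-s$ points. Classically, $P$ is the sum of the $S^\eta$ with all parts of $\eta$ even [Mac, VII.2].

So the Littlewood–Richardson coefficient $c^\lambda_{\mu\eta}$ is nonzero for some such $\eta$, which gives $\mu\subseteq\lambda$. The rectangle $(k^h)$ labels the character $\det^k$ of $GL_h$. In that case Schur's lemma forces $\eta=(k-\mu_h,\dots,k-\mu_1)$, which proves the second claim.

### Orthogonal groups

Let $N$ be any integer sufficiently large relative to $n$ and $m$. Put $V=\mathbb C^N$, and let $V_\mu$ be the irreducible $O(N)$-module labelled by $\mu$. We use four classical facts, for tensor degrees and partition sizes at most $n$. See [Wy, Chapters V and VII], [We], and [FH, §§19.5, 24.2, 25.1, 25.3].

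**(O1) Brauer–Weyl duality.** As a module for $O(N)$ and $B_r(N)$,
$$V^{\otimes r}\cong\bigoplus_{\mu\in\Lambda_r}V_\mu\otimes\Delta_r(\mu).$$

**(O2) Pieri rule.** We have $V_\nu\otimes V\cong\bigoplus_{\mu=\nu\pm\square}V_\mu$, where $\mu$ is obtained by adding or removing one box.

**(O3) Casimir operator.** Let $s_{ij}$ and $e_{ij}$ be the transposition and contraction diagrams. The Casimir operator acts on $V^{\otimes r}$ as
$$r(N-1)+2\sum_{i<j}(s_{ij}-e_{ij}).$$
Its eigenvalue on $V_\mu$ is $\sum_a\mu_a(\mu_a+N-2a)$, which is the total charge of $\mu$ at parameter $N$.

**(O4) Weyl's formula in determinantal form.** With $l_i=\mu'_i-i+1$,
$$\dim V_\mu=\frac12\det\left[\binom N{l_i+k}+\binom N{l_i-k}\right]_{1\le i\le m,\ 0\le k\le m-1}.$$

A polynomial identity that holds for all large $N$ also holds at $\delta$. This gives two further well-known facts.

**(F3)** *The restriction of $\Delta_r(\mu)$ to $B_{r-1}$ has the same composition factors as $\bigoplus_\nu\Delta_{r-1}(\nu)$, summed over $\nu=\mu\pm\square$ in $\Lambda_{r-1}$.*

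By (O1) and (O2), the two modules are isomorphic at parameter $N$. Their characters are polynomial in the parameter, so they agree at $\delta$. In characteristic zero, characters determine composition factors.

**(F4)** *If $\lambda\to\mu$, then $\sum_i x_i(\lambda)^2=\sum_i x_i(\mu)^2$.*

By (O1), (O3) and interpolation, $r(\delta-1)+2\sum_{i<j}(s_{ij}-e_{ij})$ acts on $\Delta_r(\mu)$ as the total charge of $\mu$. Hence $\lambda$ and $\mu$ have the same total charge. Adding a box of charge $c$ changes one entry of $x$ from $(c+1)/2$ to $(c-1)/2$, and so lowers $\sum x_i^2$ by $c$.

## 3. Arrows stay inside an orbit

**Proposition 1.** *If $|\lambda|\le n$ and $\lambda\to\mu$, then $\lambda\sim\mu$.*

*Proof.* Take a counterexample with $|\lambda|$ minimal. Clearly $\lambda\neq\emptyset$. Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\mathbb C^m$, with the standard bilinear form.

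Remove any corner box of $\lambda$, say in column $i$, to get $\kappa$. Put $v=x(\kappa)$. Since $S^\kappa$ occurs in the restriction of $S^\lambda$, (F3) gives $\kappa\to\nu$ for some $\nu=\mu\pm\square$. By minimality, $\kappa\sim\nu$. Therefore
$$x(\lambda)=v-\varepsilon_i,\qquad x(\mu)\in W(v-\varepsilon)\quad\text{for some }\varepsilon=\pm\varepsilon_j .$$
By (F4), $\langle v,\varepsilon_i\rangle=\langle v,\varepsilon\rangle$.

If $\varepsilon=\varepsilon_i$, then $\lambda\sim\mu$. If $j\neq i$, the reflection in $\varepsilon_i-\varepsilon$ lies in $W$, fixes $v$, and exchanges $\varepsilon_i$ with $\varepsilon$. So again $\lambda\sim\mu$. Hence $\varepsilon=-\varepsilon_i$ and $v_i=0$. This means that $x_i(\lambda)=-1$, and that changing this entry to $+1$ gives a vector in $Wx(\mu)$.

This holds for every corner, and the entries of $x(\lambda)$ are distinct. So $\lambda$ has only one corner and is a rectangle $(k^h)$. The equation $x_k(\lambda)=-1$ gives $h=k+\delta/2$, and then $x_{k+1}(\lambda)=h>0$.

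Thus $x(\lambda)$ has nonzero integer entries, exactly $k$ of them negative. It follows that $x(\mu)$ has nonzero integer entries, and that its number $p$ of negative entries has $k-p$ odd. Also $p\le k$, because $\mu\subseteq\lambda$.

Put $a=p+\delta/2\le h$. The inequality $x_{p+1}(\mu)>0$ says that $\mu'_{p+1}<a$, so $a\ge1$. If $p>0$, the inequality $x_p(\mu)<0$ says that $\mu'_p\ge a$. Hence $\mu_a=p$. So $k-\mu_a$ is odd, contradicting (F2). ∎

## 4. A pole forces an arrow

For $|\lambda|\le n$, write $x_i=x_i(\lambda)$ and define the nonzero polynomial
$$Q_\lambda(t)=\prod_{i=1}^m\binom{t+2m-2}{\lambda'_i+m-i}\ \prod_{i<j}(x_j-x_i)(x_i+x_j+t-\delta). \tag{1}$$
The next lemma is a form of the classical dimension formula (compare [EK]).

**Lemma 2.** *For large $N$, we have $\dim V_\lambda=\gamma_N\,Q_\lambda(N)$, where $\gamma_N\neq0$ does not depend on $\lambda$.*

*Proof.* Put $M=m-1$ and $(u)_j=u(u-1)\cdots(u-j+1)$. For integers $k,l$ with $|k|\le M$ and $-M\le l\le N+M$,
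$$\binom N{l+k}=\frac{N!}{(N+2M)!}\binom{N+2M}{l+M}\cdot(l+M)_{M-k}\,(N-l+M)_{M+k}.$$
The product of the last two factors is a polynomial of degree $2M$ in $l$. Replacing $l$ by $N-l$ in it has the same effect as replacing $k$ by $-k$. Hence
$$\binom N{l+k}+\binom N{l-k}=\binom{N+2M}{l+M}\,F_k\big((N/2-l)^2\big),$$
where $F_k$ is a polynomial of degree at most $M$ that depends only on $k$, $M$ and $N$.

Substitute this in (O4) and take the binomial coefficient out of each row. What remains is $\det[F_k(y_i^2)]$, where
$$y_i=N/2-l_i=x_i+(N-\delta)/2.$$
This equals the Vandermonde product $\prod_{i<j}(y_j^2-y_i^2)$ times the determinant of the coefficients of $F_0,\dots,F_M$. That gives the formula, and $\gamma_N\neq0$ because $\dim V_\lambda\ne0$. ∎

Call $\lambda$ *terminal* if there is no arrow $\lambda\to\mu$ with $\mu\neq\lambda$. The following lemma is the key step.

**Lemma 3.** *If $|\lambda|\le n$ and $\lambda$ is terminal, then $Q_\lambda/Q_\nu$ has no pole at $t=\delta$, for every $\nu\subseteq\lambda$.*

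*Proof.* Put $r=|\lambda|$ and $s=|\nu|$. By Wedderburn's theorem, some $b\in B_r(\delta)$ acts as $1$ on $S^\lambda$ and as $0$ on every other simple module. Since $\lambda$ is terminal, $b$ is nilpotent on
$$E=\bigoplus_{\mu\in\Lambda_r\setminus\{\lambda\}}\Delta_r(\mu).$$

Regard the same linear combination of diagrams $b$ as an element of $B_r[t]$. It still acts as $1$ on $S^\lambda$, because that action does not involve the parameter. Let $f(t,u)=\det(u-b)$ be its characteristic polynomial on the $\mathbb C[t]$-form of $E$, and put
$$z=f(t,b)\in B_r[t],\qquad g(t)=f(t,1).$$
Nilpotence at $t=\delta$ gives $g(\delta)=1$.

By Cayley–Hamilton, $z$ kills every cell module other than $S^\lambda$. On $S^\lambda$ it acts as $g(t)$. So by (O1), at $t=N$ the element $z$ acts on $V^{\otimes r}$ as $g(N)$ times the projection onto the $V_\lambda$-isotypic component.

Let $\bar z\in B_s[t]$ be obtained from $z$ by joining upper vertex $i$ to lower vertex $i$ for every $i>s$, with each closed loop replaced by $t$. At $t=N$, this operation is the partial trace over the last $r-s$ tensor factors. Let $\pi$ be the projection of $V^{\otimes s}$ onto its isotypic component $V_\nu\otimes S^\nu$. Then
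$$\operatorname{tr}_{V^{\otimes r}}\big(z\,(\pi\otimes1)\big)=\operatorname{tr}_{V^{\otimes s}}(\bar z\,\pi). \tag{2}$$

The left side of (2) is $K\,g(N)\dim V_\lambda$, where $K$ is the multiplicity of $V_\lambda$ in $V_\nu\otimes S^\nu\otimes V^{\otimes(r-s)}$. By (O2), $K$ is $\dim S^\nu$ times the number of ways to build $\lambda$ from $\nu$ one box at a time. So $K$ is positive and independent of $N$.

The right side of (2) is $\chi(N)\dim V_\nu$, where $\chi(t)\in\mathbb C[t]$ is the trace of $\bar z$ on $S^\nu$.

By Lemma 2, the identity
$$\frac{Q_\lambda(t)}{Q_\nu(t)}=\frac{\chi(t)}{K\,g(t)}$$
holds at all large integers, and hence as an identity of rational functions. Since $g(\delta)=1$, there is no pole at $\delta$. ∎

## 5. Blocks are orbits

Suppose first that $\delta\in\mathbb Z$. Call an entry $x_i$ of $x(\lambda)$ *unpaired* if there is no $j\ne i$ with $x_i+x_j=0$. In particular, a zero entry is unpaired. Call $\lambda$ *reduced* if no two distinct unpaired entries have negative sum.

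**Proposition 4.** *Let $\delta\in\mathbb Z$. Among partitions of size at most $n$, every terminal partition is reduced, and each $\sim$-class contains at most one reduced partition.*

*Proof.* Our choice of $m$ gives
$$0\le\lambda'_i+m-i\le n+m-1\le\delta+2m-2.$$
So the binomial coefficients in (1) do not vanish at $t=\delta$, and
$$\operatorname{ord}_{t=\delta}Q_\lambda=\#\{i<j:\ x_i(\lambda)+x_j(\lambda)=0\}. \tag{3}$$

Suppose $x(\lambda)$ has unpaired entries $u<v$ with $u+v<0$. Then $u<0$, so $-u$ is not an entry. Moreover $-u\in\delta/2+\mathbb Z$, and
$$v<-u\le n-\delta/2\le x_m(\emptyset).$$
Replace the entry $v$ by $-u$ and sort into increasing order. The result is $x(\nu)$ for a partition $\nu$. No coordinate has decreased, so $\nu\subseteq\lambda$.

This replacement destroys no pair of opposite entries and creates one. By (3), $Q_\lambda/Q_\nu$ has a pole at $\delta$. By Lemma 3, $\lambda$ is not terminal. This proves the first claim.

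For the second, note that a $W$-orbit determines the multiset $\{|x_i|\}$ and the product $\prod x_i$. An absolute value that occurs twice must occur with both signs. The remaining absolute values $a_1<a_2<\cdots$ belong to the unpaired entries. In a reduced partition, $a_2,a_3,\dots$ must all occur with positive sign. Finally, either $a_1=0$, or the product is nonzero and determines the sign of $a_1$. ∎

**Proof of (a)⇔(b).** By (F1) and Proposition 1, cell modules with a common composition factor have equivalent labels. This gives (a)⇒(b).

If $\delta\notin\mathbb Z$, then $\delta/2+\mathbb Z$ is disjoint from its negative. So $\lambda\sim\mu$ forces $\lambda=\mu$, and each block has a single weight.

Now let $\delta\in\mathbb Z$. Starting at $\lambda\in\Lambda_n$, follow arrows between distinct partitions for as long as possible. By (F2) the partitions shrink, so we reach a terminal partition $\lambda^\circ\subseteq\lambda$. The source of each arrow used is nonempty, and hence is a weight. By (F1), $\Delta_n(\lambda)$ and $\Delta_n(\lambda^\circ)$ lie in the same block.

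By Propositions 1 and 4, $\lambda^\circ$ is the unique reduced partition in the class of $\lambda$. So $\lambda\sim\mu$ implies $\lambda^\circ=\mu^\circ$, which gives (b)⇒(a). ∎

**Minimal weights.** The partition $\lambda^\circ$ is contained in every weight of its block. It is therefore the unique minimal weight, provided it is a weight.

The only exception is $\lambda^\circ=\emptyset$ with $\delta=0$ and $n>0$. Here $x(\emptyset)=(0,1,2,\dots)$. Its orbit contains $x((2))=(-1,0,2,\dots)$. It does not contain $x((1^k))=(-k,1,2,\dots)$ for $k\geq 1$, since that vector has no zero entry. So $(2)$ is a weight of this block and is contained in all the others. ∎

The argument also gives a criterion for minimality.

**Corollary 5.** *For $\delta\in\mathbb Z$ and $\lambda\in\Lambda_n$, the following are equivalent:*

1. *$\lambda$ is the smallest partition in its $\sim$-class;*
2. *$Q_\lambda/Q_\nu$ is regular at $\delta$ for all $\nu\subseteq\lambda$;*
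3. *$\lambda$ is reduced.*

*Proof.* A smallest partition is terminal, so Lemma 3 gives 1⇒2. The proof of Proposition 4 gives 2⇒3. A reduced $\lambda$ equals $\lambda^\circ$, which gives 3⇒1. ∎

**Example.** Take $\delta=1$ and $\lambda=(2,1)$, so $x(\lambda)=(-\frac32,\frac12,\frac52,\dots)$. Replacing $\frac12$ by $\frac32$ gives $\nu=(1,1)$. The ratio
$$\frac{\dim V_{(2,1)}}{\dim V_{(1,1)}}=\frac{2(N^2-4)}{3(N-1)}$$
has a pole at $N=1$. So $L_3(2,1)$ occurs in another cell module of $B_3(1)$, which by (F2) must be $\Delta_3(1)$.

## 6. Orbits and balanced pairs

It remains to prove the combinatorial equivalence (b)⇔(c). If $\delta\notin\mathbb Z$, no two charges sum to zero, and both conditions say that $\lambda=\mu$. So let $\delta\in\mathbb Z$.

For $c\in\delta-1+2\mathbb Z$, column $i$ of $\lambda$ contains a box of charge $c$ exactly when
$$x_i(\lambda)<c/2<x_i(\emptyset). \tag{4}$$
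Let $d_c$ be the number of boxes of charge $c$ in $\lambda$ minus the number in $\mu$. By (4),
$$d_c=\#\{i:x_i(\lambda)<c/2\}-\#\{i:x_i(\mu)<c/2\}.$$

The boxes of a given charge in a partition form an initial segment of a diagonal. So $\lambda/(\lambda\cap\mu)$ has $\max(d_c,0)$ boxes of charge $c$, and $\mu/(\lambda\cap\mu)$ has $\max(-d_c,0)$. Thus (B1) holds for both shapes exactly when $d_c=d_{-c}$ for all $c$ and, if $\delta$ is odd, $d_0$ is even.

For $c>0$,
$$d_c-d_{-c}=\#\{i:|x_i(\lambda)|<c/2\}-\#\{i:|x_i(\mu)|<c/2\}.$$
So the equalities $d_c=d_{-c}$ say that $x(\lambda)$ and $x(\mu)$ have the same multiset of absolute values. Both (b) and (c) imply this, so assume it from now on.

Let $d$ be the number of negative entries of $x(\lambda)$ minus that of $x(\mu)$. Then (b) holds exactly when $d$ is even or $x(\lambda)$ has a zero entry.

**Odd $\delta$.** There is no zero entry, $d=d_0$, and (B2) is vacuous. So (b) and (c) both say that $d$ is even.

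**Even $\delta$.** Now (B1) holds and $d=d_{-1}=d_1$. If $d=0$, both (b) and (c) hold. Otherwise we may assume by symmetry that $d>0$, so that $\mu/(\lambda\cap\mu)$ has no box of charge $\pm1$.

The boxes of charge $\pm1$ in $\lambda$ form a staircase, which steps down from charge $1$ and right from charge $-1$. The shape $\lambda/(\lambda\cap\mu)$ contains exactly its last $2d$ boxes. These form vertical dominoes, $d$ in number, exactly when the last box has charge $-1$.

Since $\lambda$ has a box of charge $1$, (4) shows that the staircase ends in the last column $i$ with $x_i(\lambda)\le0$. By (4) again, its last box has charge $-1$ exactly when $x_i(\lambda)<0$, that is, when $x(\lambda)$ has no zero entry.

So (B2) fails exactly when $d$ is odd and there is no zero entry, which is exactly when (b) fails. This completes the proof of the Theorem. ∎

## References

- **[CD]** A. Cox, M. De Visscher, *Diagrammatic Kazhdan–Lusztig theory for the (walled) Brauer algebra*, J. Algebra 340 (2011), 151–181.
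- **[CDM1]** A. Cox, M. De Visscher, P. Martin, *The blocks of the Brauer algebra in characteristic zero*, Represent. Theory 13 (2009), 272–308; arXiv:math/0601387.
- **[CDM2]** A. Cox, M. De Visscher, P. Martin, *A geometric characterisation of the blocks of the Brauer algebra*, J. London Math. Soc. 80 (2009), 471–494.
- **[CO]** J. Comes, V. Ostrik, *On blocks of Deligne's category* $\mathrm{Rep}(S_t)$, Adv. Math. 226 (2011), 1331–1377.
- **[DWH]** W. Doran, D. Wales, P. Hanlon, *On the semisimplicity of the Brauer centralizer algebras*, J. Algebra 211 (1999), 647–685.
- **[EK]** N. El Samra, R. C. King, *Dimensions of irreducible representations of the classical Lie groups*, J. Phys. A 12 (1979), 2317–2328.
- **[ES]** M. Ehrig, C. Stroppel, *Koszul gradings on Brauer algebras*, Int. Math. Res. Not. (2016), 3970–4011.
- **[FH]** W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.
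- **[GL]** J. Graham, G. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996), 1–34.
- **[Gr]** J. A. Green, *Polynomial Representations of* $GL_n$, Lecture Notes in Math. 830, Springer, 1980.
- **[GRS]** M. Gao, H. Rui, L. Song, *Blocks of the Brauer category over the complex field*, arXiv:2307.08054.
- **[GW]** F. M. Goodman, H. Wenzl, *Semisimplicity criteria for algebras with a Jones basic construction*, arXiv:2605.08649.
- **[Mac]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- **[Mar]** P. Martin, *The decomposition matrices of the Brauer algebra over the complex field*, arXiv:0908.1500.
- **[Mat]** A. Mathas, *Iwahori–Hecke Algebras and Schur Algebras of the Symmetric Group*, Amer. Math. Soc., 1999.
- **[Na]** M. Nazarov, *Young's orthogonal form for Brauer's centralizer algebra*, J. Algebra 182 (1996), 664–693.
- **[RS]** H. Rui, M. Si, *Discriminants of Brauer algebras*, arXiv:math/0607267.
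- **[We]** H. Wenzl, *On the structure of Brauer's centralizer algebras*, Ann. of Math. 128 (1988), 173–193.
- **[Wy]** H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
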